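# Aging across the crossover from entropic to thermal dynamics at finite connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Barrat–Mézard model with Glauber rates and connectivity $Z$ at any reduced temperature $0<\mu=T/T_g<1$. For ages $t_w\ll Z$, we obtain in closed form the crossover of the correlation function from entropic to activated decay, and show that it is the same on every regular graph. On the regular tree, which describes large random regular graphs, we prove that the correlation has a scaling limit in the two variables $t_w/Z$ and $t/Z$. For $t_w\gg Z$ we determine the aging function, uniformly in $Z\ge3$. It is an explicit mixture of arcsine laws, and it differs from the trap model result even as $Z\to\infty$. At fixed $Z$, its short time exponent is $\min(\mu,1-\mu)$ instead of the trap model value $1-\mu$, with a logarithmic correction at $T_g/2$.

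---

A glassy system can be slow because few directions lead downwards in energy, or because every way out leads upwards. The first mechanism is called entropic and the second thermally activated. Their minimal phase space descriptions are the Barrat–Mézard (BM) model [1] and Bouchaud's trap model [2]. Below $T_g$, the probability $C(t_w,t_w+t)$ of not moving between $t_w$ and $t_w+t$ ages in both. Its tail decays as $t_w/t$ in the first model and as $(t_w/t)^\mu$ in the second.

Bertin [3] showed, through scaling arguments and simulations, that the BM model passes from one tail to the other when the number of states is finite or when a threshold energy is imposed. He obtained exponents but not crossover functions, and for finite connectivity he gave preliminary simulations only. Sollich [4] took the analysis of the infinite, fully connected model further. The closest later work is by Tapias, Paprotzki and Sollich [5]. They computed the relaxation spectrum on random regular graphs by the cavity method, located the crossover at rates of order $1/Z$, and studied correlations at $t_w=0$. They left the aging of two-time functions as an open question.

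Activated aging has been proved in related models. These include Bouchaud's dynamics on various graphs [6–8] and the Metropolis dynamics of the random energy model on exponentially long times [9]. In such models the particle may return repeatedly to a deep trap [7], and the landscape around the traps it finds may be biased [10]. Simulations with exponential energies show that the probability of not moving then departs from the trap model law [11,12]. None of these works determines the two-time functions of the BM model across its crossover.

In this paper we derive these functions, with proofs. We first treat a young system on an arbitrary regular graph, which includes the finite size model of [3]. We then describe the model on a tree as an electrical network and establish bounds that are uniform in $Z$. These give the scaling limit for $t_w$ of order $Z$. Finally we obtain the aging function for $t_w\gg Z$ and show that it has a short time singularity which the threshold model does not capture.

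## I. The Barrat–Mézard model on a graph

### A. Definitions

Take a simple $Z$-regular graph, finite or infinite, with $Z\ge3$. The sites carry independent energies with density $T_g^{-1}e^{E/T_g}$ on $E<0$. The particle starts from a site $o$ chosen independently of the energies, and jumps to a neighbour at rate

$$W(y|x)=\frac1Z\,\frac{1}{1+e^{(E_y-E_x)/T}}.\tag{1}$$

The correlation $C$ is averaged over the energies, and $0<\mu<1$ throughout.

We call $\xi_x=Ze^{E_x/T_g}$ the *rank* of $x$. It is uniform on $(0,Z)$. The Boltzmann *weight* is $b_x=\xi_x^{-1/\mu}$.

We use the rescaled times $u=t_w/Z$ and $z=t/Z$. In these units the particle $X_u$ proposes each neighbour at rate 1, and accepts with probability $b_y/(b_x+b_y)$. Hence

$$\mathcal C_Z(u,z)\equiv C(t_w,t_w+t)=\big\langle e^{-z\,r_{X_u}}\big\rangle,\qquad r_x=\sum_{y\sim x}\frac{b_y}{b_x+b_y}.\tag{2}$$

Brackets average over both disorder and dynamics, while $E_x$ and $P_x$ refer to a fixed landscape. The positive constants $\kappa,\kappa'$ depend only on $\mu$ and may change from line to line. *Tight* means bounded in probability, uniformly in $Z$.

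We reveal an energy only when its site is first proposed. The site is then *examined*, as is $o$ from the start. All other sites are *fresh*. Given the past, fresh sites have independent uniform ranks.

### B. Crossover in a young system

Define

$$\Psi(z)=\int_0^\infty\Big[1-e^{-z/(1+v^{1/\mu})}\Big]dv=\frac{\pi\mu}{\sin\pi\mu}\,z\;{}_1F_1(1-\mu;2;-z).\tag{3}$$

The second form follows from $\Psi(z)=z\int_0^1e^{-zw}(1/w-1)^\mu dw$. This representation also shows that $\Psi$ lies between two constant multiples of $\min(z,z^\mu)$.

Our first result is the following. *For any sequence of regular graphs and times with $Z\to\infty$, $t_w/Z\to0$ and $t/(1+t_w)\to\infty$,*

$$\boxed{\,C(t_w,t_w+t)=\frac{1+t_w}{Z\,\Psi(t/Z)}\,[1+o(1)].\,}\tag{4}$$

There is no restriction on $t/Z$.

We begin with a fresh site and $m$ fresh neighbours. If only these neighbours are kept in $r$, the mean of $e^{-zr}$ is

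$$q_m=\frac1Z\int_0^Z B(\xi)^m\,d\xi,\qquad B(\xi)=\frac1L\int_0^Le^{-z/(1+v^{1/\mu})}dv,\qquad L=\frac Z\xi.\tag{5}$$

There are three cases.

- For $z\le1$, the range $v\le1$ gives $1-B\ge z/(4L)$.
- For $1<z^\mu\le L$, the range $v\le z^\mu$ gives $1-B\ge\kappa z^\mu/L$.
- For $L<z^\mu$, we have $B\le \exp(-\tfrac12 zL^{-1/\mu})\le\exp(-\tfrac12z^\mu/L)$.

In all cases, therefore,

$$B(\xi)\le e^{-\kappa\xi\Psi(z)/Z},\qquad q_m\le\frac{\kappa'}{m\Psi(z)}.\tag{6}$$

Now set $\xi=y/\Psi(z)$ with $y$ fixed. Since $Z$ and $t$ diverge, $L\gg\max(1,z^\mu)$. The part $v>L$ of the integral (3) is $O(zL^{1-1/\mu})=o(\Psi)$, so $1-B=(y/Z)[1+o(1)]$. By dominated convergence, $Z\Psi q_m\to1$ whenever $m/Z\to1$.

*Upper bound.* The number $N$ of proposals before $t_w$ is Poisson with mean $t_w$, and is independent of their outcomes. Count $o$ as proposal 0. At time $t_w$ the particle sits on an examined site, so $C$ is at most the mean sum of $e^{-zr_x}$ over examined sites.

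A site first examined at step $j$ has at least $Z-j$ fresh neighbours. For $j\le Z/2$ it thus contributes at most $P(N\ge j)\,q_{Z-j}$. Fix $\epsilon>0$ and put $J=(1+t_w)/\epsilon$.

- The terms $j\le J$ give at most the right side of (4).
- The terms $J<j\le Z/2$ give at most $\kappa\epsilon\, t_w/(Z\Psi)$, by (6) and $\langle N;N>J\rangle\le\langle N^2\rangle/J=\epsilon t_w$.
- For $j>Z/2$ we use $b_y\ge Z^{-1/\mu}$, which implies $r_x\ge\frac Z2(\xi_x/Z)^{1/\mu}$. The mean of $e^{-zr_x}$ is then at most $\kappa t^{-\mu}\le\kappa'/\Psi$. These terms are negligible because $\langle N;N>Z/2\rangle$ is exponentially small in $Z$.

*Lower bound.* For $j\le J$, consider the event that proposal $j$ occurs before $t_w$, is fresh, is accepted, and is followed by no jump for a time $t+t_w$. These events are disjoint, and each implies that there is no jump in $[t_w,t_w+t]$.

The proposal is fresh with probability $1-o(1)$. Let $R$ be the total weight of the sites examined earlier. It is at most a sum of $J$ independent weights, so $R\,(Z/J)^{1/\mu}$ is tight. If the new site has rank $y/\Psi$ and weight $b$, then $(1+z)R/b$ is of order $\max(J/Z,J/t)^{1/\mu}$ and tends to zero in probability.

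The proposal is therefore accepted with probability tending to 1, and the examined neighbours contribute $o(1)$ to $zr$. The fresh neighbours contribute a factor of at least $e^{-y}-o(1)$, since $(t+t_w)/t\to1$. By Fatou's lemma, the event has probability at least $P(N\ge j)[1-o(1)]/(Z\Psi)$, uniformly in $j\le J$. Summing over $j$ and letting $\epsilon\to0$ proves (4).

For $1\ll t_w\ll t\ll Z$, Eq. (4) reduces to the entropic tail $(\sin\pi\mu/\pi\mu)\,t_w/t$ of [3]. For $t\gg Z$ it gives the activated tail

$$C\simeq\frac{1}{\Gamma(1-\mu)}\,\frac{t_w}{Z}\Big(\frac Zt\Big)^{\mu}.$$

The crossover time is thus the connectivity, whatever the size and geometry of the graph. The fully connected model with $M$ states is the case $Z=M-1$.

## II. Electrical description on the tree

Once $t_w$ reaches $Z$, the particle revisits sites and the geometry matters. From now on the graph is the infinite $Z$-regular tree. This is the limit of large random regular graphs at fixed times, and is the setting of [5].

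### A. Cavity equations

Give each edge the conductance $c_{xy}=b_xb_y/(b_x+b_y)$, which lies between $\frac12\min(b_x,b_y)$ and $\min(b_x,b_y)$. We use the standard series and parallel laws, monotonicity in the conductances, and Dirichlet's principle [13].

Let $\zeta$ be an independent exponential time of rate $s$. Let $F(x)\in[0,1]$ be a function of $b_x$ and, symmetrically, of the neighbouring weights. Then $f(x)=E_xF(X_\zeta)$ is the unique bounded solution of

$$sb_x\,[f(x)-F(x)]=\sum_{y\sim x}c_{xy}\,[f(y)-f(x)].\tag{7}$$

This is Kirchhoff's law with a leak of conductance $sb_x$ at each site.

The kernel $b_xP_x(X_\zeta=y)$ is symmetric, and any two sites are exchanged by an automorphism of the tree. Summing over $y$ and averaging gives

$$\langle b_of(o)\rangle=\langle b_oF(o)\rangle.\tag{8}$$

Root the tree at $o$. The *branch* at $y$ consists of $y$ and its descendants. We may also regard $o$ as the top of a branch, by choosing one neighbour as its parent. The conductance from $y$ to ground within its branch obeys

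$$K_y^s=sb_y+\sum_{y'\text{ child of }y}k^s_{yy'},\qquad k^s_{yy'}=\Big(\frac1{c_{yy'}}+\frac1{K^s_{y'}}\Big)^{-1}.\tag{9}$$

This is the cavity recursion of [5] at a real Laplace variable. We write $K_y\le K_y^s$ for the conductance to infinity without leaks. It is obtained by iterating (9) at $s=0$, starting from $K=\infty$ at a depth that tends to infinity.

Let $f_y$ be the value at $y$ of the solution of (7) on the isolated branch, with $F(y)$ replaced by 0. It depends on the branch alone. If $I=c_{xy}[f(x)-f(y)]$ is the current from the parent $x$, linearity gives

$$f(y)=f_y+\frac{I+sb_yF(y)}{K_y^s}.\tag{10}$$

In particular, $I=k^s_{xy}[f(x)-f_y]$ when $F(y)=0$.

### B. Bounds uniform in the connectivity

*Lower bound.* Let $\tilde K_y\le K_y$ be the conductance to infinity with one prescribed child of $y$ removed. For $n\ge\max(6,\xi_y)$,

$$P\big(\tilde K_y<n^{1-1/\mu}/48\;\big|\;\xi_y\big)\le e^{-n/48}.\tag{11}$$

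To see this for $n<Z$, call a site open if its rank is at most $n$. A site has an infinite binary tree of open descendants with probability at least $1/2$. This follows by induction on the depth, because a binomial variable with parameters $Z-1$ and $n/2Z$ has mean at least 2, and hence median at least 2.

Each open child with such a tree contributes at least $n^{-1/\mu}/4$ to $\tilde K_y$. The number of these children is binomial with mean at least $n/6$, so Chernoff's bound gives (11). For $n\ge Z$, all weights exceed $Z^{-1/\mu}$, and the same construction gives $\tilde K_y\ge Z^{1-1/\mu}/12$ surely.

Since $|I|\le b_y$, Eqs. (10) and (11) with $n=\xi_y$ imply

$$\big\langle|f(y)-f_y|\;\big|\;\xi_y,\text{ all ranks outside the branch}\big\rangle\le\kappa(1+s)/\xi_y.\tag{12}$$

For $\xi_y<6$ this is trivial.

*Upper bound.* Let $\mathcal U$ consist of $o$ and all sites joined to it through sites of rank below $1/2$. Let $V$ be the total weight of the sites adjacent to $\mathcal U$. Both are independent of $b_o$.

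The set $\mathcal U$ is a branching process whose offspring mean and variance are at most $1/2$, so $\langle|\mathcal U|^2\rangle\le\kappa$. Given $\mathcal U$, there are at most $Z|\mathcal U|$ adjacent sites, with independent ranks uniform on $(1/2,Z)$. As $\xi^{-1/\mu}$ is integrable at infinity, $\langle V^2\rangle\le\kappa$. Summing (7) over $\mathcal U$ gives

$$sb_of(o)\le V+\sum_{x\in\mathcal U}sb_xF(x).\tag{13}$$

*A very deep site.* When $b_o=\infty$, the total conductance of the edges at $o$ and the conductance from $o$ to infinity are

$$S=\sum_{y\sim o}b_y,\qquad K=\sum_{y\sim o}\frac{b_yK_y}{b_y+K_y}.\tag{14}$$

We have $K<S$ and $K\le V$, so $\langle K^2\rangle\le\kappa$. By (11), $1/K$ is tight. The sum $S$ is also tight: a rank below $\epsilon$ occurs with probability at most $\epsilon$, and the other terms have a sum of bounded mean.

Define $K^s$ as in (14), with $K^s_y$ in place of $K_y$. We claim that

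$$K^s-K\to0\quad\text{in probability as }s\to0,\text{ uniformly in }Z.\tag{15}$$

Let $g$ be the potential without leaks, equal to 1 at $o$ and grounded at infinity. Along the path from $o$ to $x$, excluding $o$,

$$g(x)=\prod_y\frac{c_y}{c_y+K_y}\le\prod_y\big(1+\tilde K_y/b_y\big)^{-1}.$$

Here $c_y$ is the conductance from $y$ to its parent, and $\tilde K_y$ omits the next site of the path. The factors on the right are independent.

By (11), $\langle(1+\tilde K/b)^{-p}\,|\,\xi\rangle$ tends to zero as $p\to\infty$, for each $\xi$ and uniformly in $Z$. For $p\ge2$ and $\xi\ge6$ it is at most $e^{-\xi/48}+(1+\xi/48)^{-2}$. We can therefore fix $p$ so that it is bounded by a function $\ell(\xi)\le1$, independent of $Z$, with $\int_0^\infty\ell\le1/2$.

Now sum Markov's inequality for $g^p$ over the generations. The mean number of sites $x\ne o$ with $g(x)>\eta$ and rank in a set $\mathcal I$ is at most $2\eta^{-p}\int_{\mathcal I}\ell$. The size, depth, largest rank and total weight of this set of sites are therefore tight. Dirichlet's principle with the trial potential $(g-\eta)_+/(1-\eta)$ gives

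$$K\le K^s\le\frac{K}{(1-\eta)^2}+s\sum_{x\ne o:\ g(x)>\eta}b_x,$$

which proves (15).

As $Z\to\infty$, the ranks of the children of a site converge to a Poisson process of unit intensity on $(0,\infty)$. We call the limit the *Poisson tree*; it is the Poisson weighted infinite tree of [14] with the weights placed on sites. The same trial potential shows that grounding all sites of rank or depth above $n$ changes $K$ arbitrarily little in probability for large $n$, uniformly in $Z$. Hence $(S,K)$ converges in law as $Z\to\infty$.

### C. Descent from high energies

Suppose $\xi_o>n$. Let $\sigma$ be the first time at which the particle has rank at most $n$, and put $Y=X_\sigma$. This time is finite, because infinitely many sites are eventually examined. At time $\sigma$ all descendants of $Y$ are fresh.

Each newly examined site of rank at most $n$ has a rank uniform on $(0,n)$, and is accepted at once with probability at least $1/2$. The mean number of such sites examined up to $\sigma$ is thus at most 2. The first of them gives a lower bound on the law of $\xi_Y$, and their mean number gives an upper bound:

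$$\frac1{2n}\le\text{density of }\xi_Y\le\frac2n\qquad\text{on }(0,n).\tag{16}$$

Each of the first $\lceil Z/2\rceil$ proposals is fresh with conditional probability at least $1/2$. It therefore ends the descent with probability at least $n/4Z$. Proposals occur at rate $Z$, so the Markov property at $\sigma$ gives

$$\big|\langle f(o)-f(Y)\,|\,\xi_o\rangle\big|\le P(\zeta<\sigma\,|\,\xi_o)\le 4s/n+e^{-n/8}.\tag{17}$$

## III. Crossover in the aging regime

We now let both times be of order $Z$. Let $h_n(x)$ be the probability that the particle started at $x$ reaches a site of rank above $n$ before time $\zeta$. It equals 1 if $\xi_x>n$.

*On the tree, $\mathcal C_Z(u,z)$ converges as $Z\to\infty$, locally uniformly in $u,z>0$, to a continuous function $\mathcal C(u,z)$. This function is determined by*

$$\boxed{\int_0^\infty se^{-su}\,\mathcal C(u,z)\,du=\lim_{n\to\infty}\frac{\int_0^\infty\xi^{-1/\mu}\,\langle e^{-zr_o}h_n(o)\,|\,\xi_o=\xi\rangle\,d\xi}{\int_0^\infty\xi^{-1/\mu}\,\langle h_n(o)\,|\,\xi_o=\xi\rangle\,d\xi}}\tag{18}$$

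*where the averages are taken on the Poisson tree.*

The difficulty is that the initial rank is of order $Z$, so the starting point disappears in the limit. We first show that it is forgotten, and then reverse time. In this section $s$ is fixed, and error terms may depend on it.

### A. Loss of memory of the initial energy

Put $\varphi(\xi)=\langle f_y\,|\,\xi_y=\xi\rangle$. For $\xi>n$, let $\nu_\xi$ be the law of $\xi_Y$ given $\xi_o=\xi$. Applying (12) at $o$ and at $Y$, together with (16) and (17), we get

$$\varphi(\xi)=\int\varphi\,d\nu_\xi+O(\ln n/n).$$

Let $\omega(n)$ be the oscillation of $\varphi$ on $(n,Z)$, maximised over $Z$ and $F$. By (16), all the laws $\nu_\xi$ share a common part of mass $1/2$, and each gives mass at most $2/\sqrt n$ to $(0,\sqrt n)$. This is Doeblin's coupling condition, and it gives

$$\omega(n)\le\tfrac12\,\omega(\sqrt n)+O(n^{-1/2}).$$

Thus $\omega(n)\to0$.

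Take $Z\ge n^2$ and use (12) again. At any site of rank above $n$ whose descendants are fresh, the conditional mean of $f$ is $\langle f(o)\rangle+O(\epsilon_n)$. Here $\epsilon_n=\omega(n)+1/n$ does not depend on $Z$ or $F$.

### B. Time reversal

Let $\sigma'$ be the first time at which the rank exceeds $n$. The site reached at that time has fresh descendants, so

$$\langle b_of(o)\rangle=\big\langle b_oE_o[F(X_\zeta);\zeta<\sigma']\big\rangle+\big[\langle f(o)\rangle+O(\epsilon_n)\big]\,\langle b_oh_n(o)\rangle.$$

The kernel $b_xP_x(X_\zeta=y,\zeta<\sigma')$ is also symmetric. The first term on the right therefore equals $\langle b_oF(o)[1-h_n(o)]\rangle$. If $\langle b_oF(o)\rangle$ is finite, comparison with (8) yields

$$\langle f(o)\rangle=\frac{\langle b_oF(o)h_n(o)\rangle}{\langle b_oh_n(o)\rangle}+O(\epsilon_n).\tag{19}$$

On sites of rank at most $n$, the function $h_n$ satisfies (7) with $F=0$. The summation leading to (13) thus gives $sb_oh_n(o)\le V$ for $\xi_o\le n$. So $\langle b_oh_n(o)\rangle$ is finite, and (19) extends to every $F$ by monotone convergence.

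Take $F=e^{-zr}$ and let $Z\to\infty$ at fixed $n$. The mean number of sites at distance $k$ that can be reached before $\sigma'$ is at most $n^k$. A given one is reached by time $u$ with probability at most $u^k/k!$. Up to an arbitrarily small error, $h_n(o)$ thus depends on finitely many generations.

The conditional averages at fixed $\xi_o$ therefore converge to their Poisson tree values. The integrands in (18) are bounded by $\kappa/s$ on $(0,n)$ and by $\xi^{-1/\mu}$ beyond, so the ratio in (19) converges. Letting $n\to\infty$ shows that the limit in (18) exists, and that the Laplace transform of $\mathcal C_Z$ converges to it.

It remains to invert the transform. From (2) and the master equation,

$$|\partial_z\mathcal C_Z|\le\frac1z,\qquad-\frac1z\le\partial_u\mathcal C_Z\le\Big\langle\sum_{y\sim X_u}e^{-zr_y}\Big\rangle.$$

The last sum contains at most $Z$ fresh sites, each with $Z-1$ fresh children. The mean number of examined sites is at most $1+Zu$, and each had at least $Z-1$ fresh neighbours when it was first examined. By (6), the sum has mean at most

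$$(Z+1+Zu)\,q_{Z-1}\le\kappa(1+u)/\Psi(z).$$

The functions $\mathcal C_Z$ are therefore locally equicontinuous. Uniqueness of the Laplace transform completes the proof.

## IV. Activated aging

### A. The scaling function

In the trap model the aging function is the arcsine law [2],

$$H(\theta)=\frac{\sin\pi\mu}{\pi}\int_\theta^\infty\frac{dw}{w^\mu(1+w)}.\tag{20}$$

Let $Q$ be a variable independent of the landscape, with $P(Q>\theta)=H(\theta)$.

Our main result is the following. *Fix $\theta>0$. On the tree, along any sequence with $t_w/Z\to\infty$, whether $Z\ge3$ stays bounded or not,*

$$\boxed{\,C(t_w,t_w+\theta t_w)-\Pi_Z(\theta)\to0,\qquad\Pi_Z(\theta)=\frac{\langle K^{1-\mu}\,H(\theta S/K)\rangle}{\langle K^{1-\mu}\rangle},\,}\tag{21}$$

*with $S$ and $K$ defined in (14).*

To prove it, we let $s\to0$ with $Z$ varying arbitrarily. Fix $A>1$ and $\tau>0$, and take

$$F(x)=\chi(\tau r_x/s)\,\mathbf 1\{1/A\le sb_x\le A\},$$

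where $\chi(w)$ is either $e^{-w}$ or $1-e^{-w}$. We show that $f$ is close to a constant away from very deep sites, and then find this constant from (8).

*The potential is nearly constant.* Multiply (7) by $f$ and average. All terms are integrable by (8), and we obtain

$$\frac Z2\Big\langle\sum_{y\sim o}c_{oy}[f(o)-f(y)]^2\Big\rangle=sZ\,\langle b_of(o)[F(o)-f(o)]\rangle\le sZ\langle b_oF(o)\rangle\le\kappa A^{1-\mu}s^\mu.\tag{22}$$

The left side is half the integral, over both ranks, of the mean dissipation in a single edge.

Restrict the two ranks to $[1/n,n]$. The conductance of the edge is then bounded above and below, and $F$ vanishes at both ends for small $s$. By (22), the potential difference and the current tend to zero in measure. Now apply (10) and (11) at both ends. The cavity values of the two branches separated by the edge differ by $o(1)$ in measure, and hence in mean, as they are bounded.

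These two branches are independent and identically distributed. Put $a=\langle f_y\,|\,1\le\xi_y\le2\rangle$, which may depend on $s$ and $Z$. Jensen's inequality gives, for every $n\ge2$,

$$\int_{1/n}^{\min(n,Z)}\big\langle|f_y-a|\;\big|\;\xi_y=\xi\big\rangle\,d\xi\to0.$$

The children of rank above $n$ have mean total weight $O(n^{1-1/\mu})$, and a child of rank below $1/n$ exists with probability at most $1/n$. So, at a site $x$ with fresh descendants,

$$D_x\equiv\sum_{y\text{ child of }x}b_y\,|f_y-a|\to0\quad\text{in probability}.\tag{23}$$

*The initial site sees the same constant.* Fix $n\ge6$. Let $Y$ be the first visited site of rank at most $n$, possibly $o$ itself. By (16), its rank has density at most $1/3$. With probability tending to 1, $F$ therefore vanishes at $Y$ and at its children.

If $Y$ has a parent, the conductance to it is at most $n^{-1/\mu}$. Equations (7) and (10) at $Y$ then give

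$$|f(Y)-a|\le\frac{D_Y+sb_Y+n^{-1/\mu}}{\tilde K_Y}.$$

By (11) and (23), this is at most $48/n+o(1)$, except with probability $e^{-n/48}+o(1)$. Using (17) and letting $n\to\infty$, we find

$$\langle f(o)\rangle-a\to0.\tag{24}$$

*Response of a deep site.* Condition on $sb_o=v$, with $v>0$ fixed. Since $S$ is tight, $F$ vanishes at all neighbours of $o$ with probability tending to 1. Moreover,

$$\frac{S}{v+sS}\le\frac{r_o}{s}\le\frac Sv,\qquad\frac{K}{1+sS/v}\le\sum_{y\sim o}k^s_{oy}\le K^s.$$

Insert (10) in (7) at $o$, and use (15) and (23). In probability,

$$v\,[f(o)-F(o)]-\frac{vK}{v+K}\,(a-F_v)\to0,\qquad F_v=\chi(\tau S/v)\,\mathbf 1\{1/A\le v\le A\}.\tag{25}$$

Both terms are bounded by $v$ in absolute value, so their difference also tends to zero in mean. For $v>A$ their means are bounded independently of $v$, $s$ and $Z$. For the first term this follows from (13), whose right side is at most $V+A|\mathcal U|$. For the second it follows from $\langle K\rangle\le\kappa$.

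*The value of the constant.* In the variable $v$, the identity (8) reads

$$\int_{sZ^{-1/\mu}}^\infty v^{-1-\mu}\,\big\langle v\,[f(o)-F(o)]\;\big|\;sb_o=v\big\rangle\,dv=0.$$

The bounds just given allow dominated convergence, so (25) implies

$$a\,\frac{\pi}{\sin\pi\mu}\,\langle K^{1-\mu}\rangle-\Big\langle\int_0^\infty\frac{K\,F_v}{v^\mu(v+K)}\,dv\Big\rangle\to0.\tag{26}$$

The coefficient of $a$ is bounded away from zero, because $1/K$ is tight. Removing the cutoff $A$ changes the integral by $O(A^{\mu-1}+A^{-\mu})$, uniformly in $Z$.

By (24), the choice $\chi=e^{-w}$ gives a lower bound on $\langle e^{-\tau r_{X_\zeta}/s}\rangle$, and the choice $\chi=1-e^{-w}$ gives an upper bound. The two bounds meet as $A\to\infty$. Substituting $v=KQ$, we obtain

$$\big\langle e^{-\tau r_{X_\zeta}/s}\big\rangle=\frac{\langle K^{1-\mu}e^{-\tau S/(KQ)}\rangle}{\langle K^{1-\mu}\rangle}+o(1)=\int_0^\infty e^{-w}\,\Pi_Z(\tau/w)\,dw+o(1).\tag{27}$$

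*Return to a fixed age.* It suffices to consider subsequences along which $(S,K)$ converges in law. Then $\Pi_Z$ converges to a continuous function $\Pi$.

Put $\Lambda=t_w/Z$, $s=\lambda/\Lambda$ and $\tau=\lambda\theta$. Equation (27) says that the Laplace transform of $w\mapsto\mathcal C_Z(w\Lambda,\theta\Lambda)$ converges to that of $w\mapsto\Pi(\theta/w)$, for all $\lambda,\theta>0$. By the continuity theorem, their integrals over bounded intervals converge.

The probability of not moving decreases when the time interval is enlarged. For $1-\eta\le w\le1\le w'\le1+\eta$, this gives

$$\mathcal C_Z\big(w\Lambda,(\theta+\eta)\Lambda\big)\le\mathcal C_Z(\Lambda,\theta\Lambda)\le\mathcal C_Z\big(w'\Lambda,(\theta-\eta)\Lambda\big).$$

Averaging over $w$ and $w'$ and letting $\eta\to0$ proves (21).

The formula has a simple interpretation. A deep site is found at a rate proportional to $K$ and holds the particle for a total time of order $b/K$, which accounts for the factor $K^{1-\mu}$. This time is split into $S/K$ visits on average, which accounts for the argument of $H$.

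Since $K<S$, we have $\Pi_Z<H$. As $Z\to\infty$, $\Pi_Z$ converges to a function $\Pi_\infty$, and the inequality stays strict, because the limiting $K$ has finite mean whereas the limiting $S$ does not. Returns to deep sites thus remain relevant however large the connectivity is.

Equations (4) and (21) hold along arbitrary sequences. They therefore also give the two ends of the crossover function (18):

$$\mathcal C(u,z)\simeq\frac{u}{\Psi(z)}\quad(u\to0),\qquad\mathcal C(u,\theta u)\to\Pi_\infty(\theta)\quad(u\to\infty).\tag{28}$$

### B. Short time singularity

We now fix $Z$. At large argument, $H(\theta)$ is asymptotic to, and bounded by, $(\sin\pi\mu/\pi\mu)\,\theta^{-\mu}$. Dominated convergence gives

$$\Pi_Z(\theta)\simeq\frac{\sin\pi\mu}{\pi\mu}\,\frac{\langle KS^{-\mu}\rangle}{\langle K^{1-\mu}\rangle}\,\theta^{-\mu}\qquad(\theta\to\infty).\tag{29}$$

The tail therefore has the trap model exponent.

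At small argument, $1-H(\theta)$ is asymptotic to, and bounded by, $\theta^{1-\mu}\sin\pi\mu/[\pi(1-\mu)]$. This expansion can be averaged when $\langle S^{1-\mu}\rangle$ is finite, that is, when $\mu>1/2$.

For $\mu\le1/2$ we need the tail of $S/K$. Let $K_2$ be the conductance to infinity from two adjacent sites of infinite weight. It is the second sum in (14) taken over $2(Z-1)$ independent branches, and it has a finite second moment.

Single out the deepest neighbour $y$ of $o$, and write its weight as $xv$. Then

$$x^\mu\langle K^{1-\mu};S>xK\rangle=\int\mu v^{-1-\mu}\,\big\langle K^{1-\mu};\,S>xK,\ y\text{ deepest}\;\big|\;b_y=xv\big\rangle\,dv.$$

As $x\to\infty$, $K$ increases to $K_2$ and $S/x\to v$. The integrand vanishes unless $Zv>K\ge Z^{1-1/\mu}/12$, so dominated convergence applies:

$$\langle K^{1-\mu};S>xK\rangle\simeq\langle K_2^{1-2\mu}\rangle\,x^{-\mu}.\tag{30}$$

By (21),

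$$1-\Pi_Z(\theta)=\frac{\langle K^{1-\mu};S>KQ/\theta\rangle}{\langle K^{1-\mu}\rangle}.$$

For $\mu<1/2$ we insert (30) and use dominated convergence, with $\langle Q^{-\mu}\rangle=1/(2\cos\pi\mu)$. For $\mu=1/2$, the range $\theta<Q<1$ produces a logarithm and the rest is $O(\theta^{1/2})$. Altogether, as $\theta\to0$,

$$1-\Pi_Z(\theta)\simeq\frac1{\langle K^{1-\mu}\rangle}\times\begin{cases}\dfrac{\sin\pi\mu}{\pi(1-\mu)}\,\langle S^{1-\mu}\rangle\;\theta^{1-\mu},&\mu>\tfrac12,\\[3mm]\dfrac1\pi\;\theta^{1/2}\ln(1/\theta),&\mu=\tfrac12,\\[3mm]\dfrac{\langle K_2^{1-2\mu}\rangle}{2\cos\pi\mu}\;\theta^{\mu},&\mu<\tfrac12.\end{cases}\tag{31}$$

Below $T_g/2$, the first jump after $t_w$ is thus governed by deep sites that have an unusually deep neighbour. The particle goes back and forth between the two many times before it escapes. In the threshold model of [3], transitions between two low-lying states are forbidden, and the corresponding exponent is $1-\mu$ at all temperatures.

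## V. Conclusion

We have determined the two-time correlation of the BM model at finite connectivity for ages below, near and above the crossover time $Z$. For $t_w\ll Z$, the passage from the entropic tail to the activated tail is given on every regular graph by the single function (3). On the tree, the correlation has the two-variable scaling limit (18) for $t_w$ of order $Z$. For $t_w\gg Z$ it ages according to (21), which answers the question left open in [5] for the probability of not moving.

The final regime shares its long time exponent with the trap model, but it never follows the arcsine law. Below $T_g/2$ even its short time exponent is different. A threshold energy therefore reproduces the tail exponents generated by finite connectivity, but misses the motion within pairs of deep states.

Our results concern disorder averages at $0<T<T_g$. Those for $t_w\gtrsim Z$ take the number of states to infinity first, so they do not describe the approach to equilibrium. For $t_w$ of order $Z$, Eq. (18) characterises the limit but is not a closed form.
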